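\documentclass{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BR{\mathbb R}
\def\BC{\mathbb C}
\def\ft{\mathfrak t}
\def\e{\epsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\CV{\mathrm{CV}}
\def\Ch{\mathrm{Ch}}
\def\calC{\mathcal C}
\def\calD{\mathcal D}
\def\calG{\mathcal G}
\def\calL{\mathcal L}
\def\calO{\mathcal O}
\def\Sact{S^{\mathrm{act}}}
\def\tp{\mathrm{top}}

\begin{document}

\title{The singularities of hypergeometric multisums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis conjectured that the singularities of the generating series of a balanced hypergeometric multisum come from critical points of a potential function on the faces of the Newton polytope of the summand. We disprove this, together with the accompanying statement about number fields, by a single sum of products of two binomial coefficients. We then prove a corrected ansatz for all balanced terms, in any number of summation variables. The faces are replaced by those flats of a hyperplane arrangement that pass a finite test. For generic values of the exponential weights of the summand, the critical values on these flats are exactly the nonzero singularities. For arbitrary weights, the nonzero singularities lie in a finite set of limits of these values. We also give conditions under which the original conjecture holds, and we work out several examples.
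\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem}

We want to locate the singularities of the series
$$
G_\ft(z)=\sum_{n=0}^\infty a_{\ft,n}z^n,\qquad
a_{\ft,n}=\sum_{k\in nP_\ft\cap\BZ^r}\ft_{n,k},
$$
by inspecting the summand, without computing a recursion for $(a_{\ft,n})$ as in \cite{WZ}. Here $\ft$ is a {\em balanced term} in the sense of \cite{Ga1}:
\begin{equation}
\label{eq.term}
\ft_{n,k}=C_0^n\prod_{i=1}^rC_i^{k_i}\prod_{j=1}^JA_j(n,k)!^{\e_j},
\qquad \sum_{j=1}^J\e_jA_j=0.
\end{equation}
The $C_i$ are nonzero algebraic numbers, $\e_j=\pm1$, and the $A_j=A_{j,0}n+\sum_iA_{j,i}k_i$ are nonzero integral linear forms. The {\em Newton polytope}
$P_\ft=\{w\in\BR^r \mid A_j(1,w)\ge0\text{ for all }j\}$
is required to be compact and to have interior points.

The case $r=0$ is classical, so we take $r\ge1$. After rescaling $z$ we may take $C_0=1$. We call $C=(C_1,\dots,C_r)$ the {\em weights}, and we write $\ft(c)$ for the term in which $C$ is replaced by $c\in(\BC^*)^r$. Let $\Sigma^*_\ft$ be the set of points of $\BC^*$ at which some branch of $G_\ft$ is singular. This finite set governs the asymptotics of $(a_{\ft,n})$; see \cite{Ga2}.

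\subsection{The conjecture}

Garoufalidis \cite{Ga1} attaches to $\ft$ the {\em Variational Equations}
\begin{equation}
\label{eq.var}
C_i\prod_jA_j(1,w)^{\e_jA_{j,i}}=1,\qquad i=1,\dots,r,
\end{equation}
and to each solution $w$ the {\em critical value} $\prod_jA_j(1,w)^{-\e_jA_{j,0}}$. His set $S_\ft$ consists of $0$ and the critical values of the restrictions of $\ft$ to all faces of $P_\ft$, including $P_\ft$ itself.

\begin{conjecture}\label{conj}\cite[Conj.1]{Ga1}
Every balanced term satisfies $\Sigma^*_\ft\subset S_\ft$, and hence $\BQ(\Sigma^*_\ft)\subset\BQ(S_\ft)$.
\end{conjecture}

That paper treats $r=0$, and products of binomial coefficients with positive weights for which $\Sigma^*_\ft$ is a single Galois orbit \cite[Thms.2,3]{Ga1}. It also announces the case $r=1$. Our first result shows that both inclusions fail for $r=1$, and that the Galois hypothesis cannot be dropped.

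\begin{theorem}
\label{thm.counter}
Let $\ft(c)_{n,k}=c^k\binom nk\binom{2n+4k}{n+2k}$.
\begin{itemize}
\item[(a)] For $c=1$ we have $S_\ft=\{0,\frac14,\frac1{64},\frac1{68}\}$, but $\Sigma^*_\ft=\{\frac1{68},\pm\frac32\sqrt{-3}\}$.
\item[(b)] For $c=-\frac1{24}$ we have $S_\ft\subset\BQ$, but $a_{\ft,n}^{1/n}\to\frac43\sqrt2$. Thus $S_\ft$ misses even the radius of convergence.
\end{itemize}
\end{theorem}

\subsection{Flats and their critical values}

To repair the conjecture we look beyond the faces of $P_\ft$. Put $d=r+1$ and $m=(n,k)$. Let $T=(\BC^*)^d$ have coordinates $x=(x_0,\dots,x_r)=(z,c)$.

A {\em flat} is a nonzero subspace $F\subset\BC^d$ cut out by some of the $A_j$; we allow $F=\BC^d$. Each face $\Delta$ of $P_\ft$ gives a flat $\la\Delta\ra$, the span of $\{1\}\times\Delta$. For a flat $F$ set
$$
J_F=\{j \mid A_j|_F=0\},\qquad
F^\circ=\{s\in F \mid A_j(s)\neq0\text{ for all }j\notin J_F\},\qquad
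N_F=\BZ^d/(F\cap\BZ^d).
$$
The sets $F^\circ$ partition $\BC^d\setminus\{0\}$. For $u\in\BZ^d$ set
$$
e_F(u)=\sum_{j\in J_F}\e_jA_j(u),\qquad
\psi_F^u(s)=\prod_{j\notin J_F}A_j(s)^{\e_jA_j(u)}.
$$
By the balance condition in \eqref{eq.term}, $\psi^u_F$ is homogeneous of degree $-e_F(u)$.

\begin{definition}
For a flat $F$ let
$$
\Lambda_F=\{(x,s)\in T\times F^\circ \mid x^u\psi_F^u(s)=1\text{ for all }u\in F\cap\BZ^d\}.
$$
Let $\CV_F(c)$ be the set of $z$ such that $((z,c),s)\in\Lambda_F$ for some $s$ with $s_0=1$. The set $\CV^\infty_F(c)$ of {\em critical values at infinity} is defined in the same way, with $s_0=0$.
\end{definition}

For $F=\BC^d$ and $s=(1,w)$ these are the equations \eqref{eq.var}, together with the formula for the critical value. For $F=\la\Delta\ra$ they are the same equations for the restriction of $\ft$ to the lattice $F\cap\BZ^d$. Thus $S_\ft=\{0\}\cup\bigcup_\Delta\CV_{\la\Delta\ra}(C)$.

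Whether a flat contributes singularities is decided by the factorials whose arguments vanish on it. Let $h_{\pm1}(a)=a!^{\pm1}$ for integers $a\ge0$, and $h_{\pm1}(a)=0$ for $a<0$. Put
$$
f(m)=\prod_{j=1}^Jh_{\e_j}(A_j(m)),\qquad
f_F(m)=\prod_{j\in J_F}h_{\e_j}(A_j(m)).
$$
Both $f_F$ and $e_F$ are functions on $N_F$. We say that an identity holds {\em at deep points} if, for some $N$, it holds for all $m\in\BZ^d$ with $A_j(m)\ge N$ for every $j\notin J_F$.

\begin{definition}
\label{def.active}
(a) A flat $F$ is {\em passive} if at deep points there is a recursion
\begin{equation}
\label{eq.rec}
f_F(m)=\sum_{u\in\Omega}q_u(m)f_F(m-u),
\end{equation}
where $\Omega\subset N_F\setminus\{0\}$ is finite and $q_u$ is a polynomial on $\BC^d/F$ of degree at most $e_F(u)$. (In particular $q_u=0$ if $e_F(u)<0$.) Otherwise $F$ is {\em active}.

(b) A flat $F$ is {\em admissible} if there are a face $\Delta$ with $F\subset\la\Delta\ra$ and numbers $\lambda_j>0$ such that $\sum_{j\in J_F}\lambda_j\e_jA_j$ vanishes on $\la\Delta\ra$.
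\end{definition}

Neither notion depends on the weights, and $\BC^d$ is always active.

\subsection{The main results}

Define
$$
\Sact(c)=\bigcup_{F\text{ active}}\CV_F(c).
$$

\begin{theorem}
\label{thm.generic}
For every balanced term there is a nonempty Zariski open set $U\subset(\BC^*)^r$ such that
$$
\Sigma^*_{\ft(c)}=\Sact(c)\qquad\text{for all }c\in U.
$$
Every active flat is admissible.
\end{theorem}

At special weights a critical point may escape to infinity while its value stays finite. This is a second way in which Conjecture \ref{conj} fails; see Section \ref{sub.legendre}. The remedy is to pass to the limit:
$$
\widehat S_\ft=\{z\in\BC^* \mid \operatorname{dist}(z,\Sact(c))\to0\text{ as }c\to C,\ c\in U\}.
$$

\begin{theorem}
\label{thm.all}
For every balanced term, $\widehat S_\ft$ is a finite set of algebraic numbers that does not depend on the choice of $U$, and
$$
\Sigma^*_\ft\ \subset\ \widehat S_\ft\ \subset\bigcup_{F\text{ admissible}}\bigl(\CV_F(C)\cup\CV_F^\infty(C)\bigr).
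$$
\end{theorem}

The first inclusion is an equality when $C\in U$. For other $C$ it can be strict (see Section \ref{sub.apery}), and we do not determine which points drop out.

\subsection{Which flats are active}

Suppose that a flat $F$ is a hyperplane. We can write $A_j=a_jL$ for $j\in J_F$, where $L$ is primitive and the $a_j$ are positive integers. With $[a]_b=a(a-1)\cdots(a-b+1)$, define coprime polynomials $\alpha,\delta$ by
$$
\frac{\alpha(v)}{\delta(v)}=\prod_{j\in J_F}[a_jv]_{a_j}^{\,\e_j}.
$$
Call $\ft$ {\em transverse} if the distinct affine hyperplanes $A_j(1,w)=0$ cross normally in $\BC^r$, and forms that define the same affine hyperplane have the same sign $\e_j$.

\begin{theorem}
\label{thm.active}
\begin{itemize}
\item[(a)] There is an algorithm that decides whether a flat is active. It solves one finite linear system over the ring of polynomials on $\BC^d/F$.
\item[(b)] A hyperplane that is not spanned by a facet is passive if and only if $\alpha$ or $\delta$ is constant. A hyperplane spanned by a facet is passive if and only if $\alpha$ is constant and $\delta(0)=0$.
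\item[(c)] Let $\ft$ be transverse. Then every admissible flat not contained in $\{s_0=0\}$ is spanned by a face. Moreover, $\la\Delta\ra$ is active if and only if $\e_j=+1$ for all $j\in J_{\la\Delta\ra}$.
\end{itemize}
\end{theorem}

Part (b) covers all proper flats when $r=1$. We can now say when the original ansatz is right.

\begin{corollary}
\label{cor.conj}
\begin{itemize}
\item[(a)] We have $\Sigma^*_{\ft(c)}\subset S_{\ft(c)}$ for generic $c$ if and only if every active flat $F$ for which $\CV_F(c)$ is generically nonempty is spanned by a face.
\item[(b)] Conjecture \ref{conj} holds for every transverse term such that $\CV_F^\infty(C)=\emptyset$ for all admissible $F$.
\end{itemize}
\end{corollary}

\subsection{Earlier work}

We regard $G_\ft$ as the restriction to a line of a Horn series in $d$ variables. The equations of $\Lambda_F$ are the Horn--Kapranov uniformization of a discriminant \cite{Ka}. Gelfand, Zelevinsky and Kapranov \cite{GZK} described the characteristic varieties of $A$-hypergeometric systems by such discriminants. Proposition \ref{prop.upper} adapts their description, in Gale dual form, to a series cut off along a cone. Passare, Sadykov and Tsikh \cite{PST} bound the singularities of a Horn system by a resultant. For Euler integrals, see \cite{FMT,MH}.

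These works concern a whole system of equations, or generic exponents. Theorem \ref{thm.generic} concerns one particular series with resonant parameters, and it identifies the components at which that series is actually singular.

The idea of treating special parameters through limits of a discriminant was proposed for Feynman integrals, and supported by examples, in \cite[Sec.3.4]{DHPT}. For diagonals of rational functions, critical points at infinity are studied in \cite{BMP}. The monic recursions of Section \ref{sec.active} are suggested by the indicial ideals of \cite{SST}.

\subsection{Plan of the proof}

Section \ref{sec.counter} proves Theorem \ref{thm.counter} by an elementary computation. In Section \ref{sec.char} we determine the characteristic variety of the $\calD$-module generated by $f$. In Section \ref{sec.main} we restrict to lines and deduce Theorems \ref{thm.generic} and \ref{thm.all}. Section \ref{sec.active} proves Theorem \ref{thm.active} and Corollary \ref{cor.conj}. Section \ref{sec.examples} contains examples.

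\section{Proof of Theorem \ref{thm.counter}}
\label{sec.counter}

Here $P_\ft=[0,1]$. Equation \eqref{eq.var} reads $16c(1-w)/w=1$, and the critical value is $(1-w)/4$. The restrictions to the two vertices are $\binom{2n}n$ and $c^n\binom{6n}{3n}$. So for both values of $c$ we get
$$
S_\ft=\Bigl\{0,\ \frac14,\ \frac1{64c},\ \frac1{4+64c}\Bigr\}\subset\BQ.
$$
If one clears denominators in \eqref{eq.var} and also admits $w=-1/2$, the recipe of \cite{Ga1}, which omits vanishing factors, adds only the rational number $3/2$.

Let $d\mu=dy/(\pi\sqrt{y(4-y)})$ on $[0,4]$. Its moments are $\binom{2N}N$, and $\int d\mu(y)/(v-y)=1/\sqrt{v(v-4)}$ for large $v$. The binomial theorem gives
$$
a_{\ft,n}=\int_0^4\phi(y)^n\,d\mu(y),\qquad \phi(y)=y+cy^3.
$$
For $c=-1/24$, the function $\phi$ is nonnegative on $[0,4]$ and its maximum there is $\phi(2\sqrt2)=\frac43\sqrt2$. This proves (b).

Now let $c=1$. For small $z\ne0$ let $y_1,y_2,y_3$ be the roots of $\phi(y)=1/z$. Expanding $1/(1-z\phi(y))$ in partial fractions and integrating, we find
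$$
G_\ft(z)=\sum_{i=1}^3H(y_i),\qquad H(y)=\frac{\phi(y)}{\phi'(y)\sqrt{y(y-4)}}.
$$
A nonzero singularity can therefore occur only when some $y_i$ equals $4$ or $\pm1/\sqrt{-3}$, that is, at $z=\frac1{68}$ or $z=\pm\frac32\sqrt{-3}$.

At $z=\frac1{68}$ the three roots are simple, and exactly one of them, say $y_1$, equals $4$. A loop around this point changes the sign of $H(y_1)$ and fixes the other two terms. So $2H(y_1)$ is a difference of two branches of $G_\ft$, and so is each of its continuations. We can move $y_1$ towards any of $4,\pm1/\sqrt{-3}$ along a path that avoids a given finite set, and $H(y_1)$ then becomes unbounded. Hence all three values are singularities. \qed

\section{Balanced terms and characteristic varieties}
\label{sec.char}

\subsection{The module of a balanced term}

Let $\calD$ be the ring of algebraic differential operators on $T$. It is generated by the monomials $x^u$ and by $\theta_i=x_i\partial_i$. It acts on functions $h:\BZ^d\to\BC$, viewed as Laurent coefficients, by
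$$
(x^uh)(m)=h(m-u),\qquad(\theta_ih)(m)=m_ih(m).
$$
We write $s_i$ for the symbol of $\theta_i$, so that the cotangent bundle of $T$ is $T\times\BC^d$.

We use the following facts about a finitely generated $\calD$-module $M$; see \cite[Ch.2]{HTT}.
\begin{itemize}
\item[(i)] The characteristic variety $\Ch(M)$ is the support of $\operatorname{gr}M$ for any good filtration. If $M=\calD h$, it is the common zero set of the symbols of the operators that kill $h$.
\item[(ii)] $\Ch(M)=\Ch(M')\cup\Ch(M/M')$ for every submodule $M'$.
\item[(iii)] Every irreducible component of $\Ch(M)$ has dimension at least $d$.
\item[(iv)] Over an open set where $\Ch(M)$ lies in the zero section, $M$ is a vector bundle with a flat connection.
\end{itemize}

From now on $M=\calD f$. Our assumptions on $P_\ft$ imply that
$\calC=\{m\in\BR^d\mid A_j(m)\ge0\text{ for all }j\}$
is the cone over $\{1\}\times P_\ft$. On $\calC$, the function $f$ is a ratio of two multinomial coefficients, so it grows at most exponentially in $n$. Hence
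$$
\calG(x)=\sum_mf(m)x^m
$$
converges when $c$ lies in a compact subset of $(\BC^*)^r$ and $z$ is small. We have $\calG(z,c)=G_{\ft(c)}(z)$ and $M\cong\calD\calG$. In particular, multiplication by a nonzero polynomial is injective on $M$.

On the fiber of $\Lambda_F$ over $s\in F^\circ$, the function
\begin{equation}
\label{eq.y}
y_u=x^u\psi_F^u(s)
\end{equation}
depends only on the class of $u$ in $N_F$. These functions identify the fiber with the torus $\operatorname{Hom}(N_F,\BC^*)$, of which they are the characters. So $\Lambda_F$ is irreducible of dimension $d$. It is stable under scaling of $s$.

\subsection{An upper bound}

\begin{proposition}
\label{prop.upper}
$\Ch(M)$ is contained in $Z=(T\times\{0\})\cup\bigcup_{F\text{ admissible}}\Lambda_F$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be a face of $\calC$, and let $J_\Gamma=\{j\mid A_j|_\Gamma=0\}$. A {\em $\Gamma$-piece} is a function $h$ that equals $\prod_j(A_j(m)+b_j)!^{\e_j}$ on a set
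$$
Q=\{m\in\BZ^d\mid A_j(m)=a_j\ (j\in J_\Gamma),\quad A_j(m)\ge a_j\ (j\notin J_\Gamma)\}
$$
and vanishes elsewhere. Here $a_j,b_j$ are integers with $a_j+b_j\ge0$. Since $f$ is a $\calC$-piece, it suffices to show that $\Ch(\calD h)\subset Z$ for every piece. We induct on $\dim\Gamma$. The operators $A_j(\theta)-a_j$ with $j\in J_\Gamma$ kill $h$, so $s$ lies in the span of $\Gamma$ at every point of $\Ch(\calD h)$. This settles the case $\Gamma=\{0\}$.

Let $u\in\BZ^d$ lie in the span of $\Gamma$. On $Q\cap(Q+u)$ we have $p_u^-(m)h(m)=p^+_u(m)h(m-u)$, where $p_u^\pm$ is a polynomial with leading form $\prod_jA_j^{\max(\pm\e_jA_j(u),0)}$. The two degrees agree by the balance condition. Put $R_u=p_u^-(\theta)-p_u^+(\theta)x^u$.

The function $R_uh$ is supported on $Q\setminus(Q+u)$ and $(Q+u)\setminus Q$, where it equals $p^-_uh$ and $-p_u^+x^uh$ respectively. Each of these two sets is a finite disjoint union of sets
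$$
\{A_j=a_j'\ (j\in I),\quad A_j\ge a'_j\ (j\notin I)\},\qquad I\supsetneq J_\Gamma.
$$
The recession cone of such a polyhedron is a proper face $\Gamma'$ of $\Gamma$, and the forms $A_j$ with $j\in J_{\Gamma'}$ are bounded on it. Splitting according to their values, we write $R_uh$ as a finite sum of polynomial multiples of pieces of proper faces. By induction, $\Ch(\calD R_uh)\subset Z$.

Suppose that $(x,s)\in\Ch(\calD h)\setminus Z$. By (ii) this point lies in $\Ch(\calD h/\calD R_uh)$, so the symbol of $R_u$ vanishes there:
\begin{equation}
\label{eq.binomial}
\prod_jA_j(s)^{\max(-\e_jA_j(u),0)}=x^u\prod_jA_j(s)^{\max(\e_jA_j(u),0)}.
\end{equation}
Let $s\in F^\circ$. Then $F$ lies in the span of $\Gamma$, and taking $u\in F$ gives $(x,s)\in\Lambda_F$.

There is no $u$ in the span of $\Gamma$ for which the numbers $\e_jA_j(u)$, $j\in J_F$, are nonnegative and not all zero. Indeed, the right side of \eqref{eq.binomial} would then vanish and the left side would not. By Stiemke's theorem of the alternative, a combination of these forms with positive coefficients vanishes on $\Gamma$. So $F$ is admissible and $(x,s)\in Z$, a contradiction.
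\end{proof}

\subsection{The exact characteristic variety}

Fix a flat $F$, and let $g(m)=\prod_{j\notin J_F}A_j(m)!^{\e_j}$, so that $f=gf_F$ at deep points. The ratio $\rho_u(m)=g(m)/g(m-u)$ is a rational function of degree $-e_F(u)$, with leading form $\psi^u_F$. Its numerator and denominator are products of factors $A_j-a$ with $j\notin J_F$ and $a\in\BZ$. The leading form of such a product has no zeros on $F^\circ$.

The next lemma is stated for matrices because we need that form in Section \ref{sec.active}.

\begin{lemma}
\label{lem.matrix}
Let $\mathbf p=(p_1,\dots,p_l)^{t}$ be a vector of polynomials on $\BC^d/F$ with $p_1=1$. Suppose that at deep points
$$
(\mathbf pf_F)(m)=\sum_{u\in\Omega}Q_u(m)\,(\mathbf pf_F)(m-u),
$$
where $\Omega\subset N_F$ is finite and $Q_u$ is a polynomial matrix of degree at most $e_F(u)$. Let $Q_u^{\tp}$ be its part of degree $e_F(u)$. Then $\det(I-\sum_uQ^{\tp}_u(s)y_u)$ vanishes on $\Ch(M)\cap\Lambda_F$.
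\end{lemma}

\begin{proof}
Lift $\Omega$ to $\BZ^d$, and let $b$ be a common denominator of the $\rho_u$. For large $N$, the identity
$$
b(m)(\mathbf pf)(m)=\sum_u(b\rho_uQ_u)(m)\,(\mathbf pf)(m-u)
$$
holds if $A_j(m)\ge N$ for all $j\notin J_F$. It also holds if $A_j(m)\le-N$ for some $j\notin J_F$, since every term is then zero. After multiplying $b$ by all $A_j-a$ with $j\notin J_F$ and $|a|<N$, it holds on all of $\BZ^d$.

This is a system of order $\deg b$ for the generators $p_if$ of $M$. Filter $M$ by placing these generators in degree $0$. Then $\operatorname{gr}M$ is killed by the determinant of the symbol matrix $b^{\tp}(s)(I-\sum_uQ_u^{\tp}(s)\psi^u_F(s)x^u)$, and $b^{\tp}$ has no zeros on $F^\circ$.
\end{proof}

\begin{proposition}
\label{prop.exact}
We have $\Lambda_F\subset\Ch(M)$ if and only if $F$ is active. Consequently active flats are admissible, and the components of $\Ch(M)$ other than the zero section are the closures of the $\Lambda_F$ with $F$ active.
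\end{proposition}

\begin{proof}
If $F$ is passive, apply Lemma \ref{lem.matrix} with $l=1$. Distinct characters are linearly independent, so $1-\sum_uq_u^{\tp}(s)y_u$ is not identically zero on a fiber of $\Lambda_F$. Hence $\Lambda_F\not\subset\Ch(M)$.

Conversely, suppose that an operator $\sum_up_u(\theta)x^u$ of order $\nu_0$ kills $f$, and that its symbol $\sum_up_u^{\tp}(s)x^u$ is nonzero at a point $(x,s)\in\Lambda_F$. Divide the relation by $g(m)$, multiply by a common denominator $b$ of the $\rho_u^{-1}$, and group the $u$ by their classes $v\in N_F$. At deep points we get
\begin{equation}
\label{eq.Rv}
\sum_vR_v(m)f_F(m-v)=0,\qquad R_v=\sum_{u\in v}b\,p_u\rho_u^{-1}.
\end{equation}
With $\nu=\nu_0+\deg b$, the polynomial $R_v$ has degree at most $\nu+e_F(v)$. Its part $R_v^{\tp}$ of that degree satisfies
$$
\sum_vR_v^{\tp}(s)\,y_v=b^{\tp}(s)\sum_up_u^{\tp}(s)x^u\neq0.
$$
So $R_{v_0}^{\tp}(s)\ne0$ for some $v_0$.

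For fixed $m$, the sum $\sum_vR_v(m+\sigma)f_F(m-v)$ is a polynomial in $\sigma\in F$ of bounded degree. If $m$ is deep enough, \eqref{eq.Rv} shows that it vanishes on a large box in $F\cap\BZ^d$, because $f_F$ is invariant under this lattice. Hence it vanishes for all $\sigma\in F$.

Fix a linear projection $\iota$ of $\BC^d$ with kernel $F$. Choose $\sigma$ so that $m+\sigma=\iota(m)+\lambda s$, and take the coefficient of $\lambda^{\nu+e_F(v_0)}$. At deep points this gives
$$
\sum_vq_v(m)f_F(m-v)=0,
$$
where $q_v$ is a polynomial on $\BC^d/F$ of degree at most $e_F(v-v_0)$, and $q_{v_0}=R_{v_0}^{\tp}(s)$ is a nonzero constant. Replacing $m$ by $m+v_0$ gives \eqref{eq.rec}. So $F$ is passive.

The last assertions follow from Proposition \ref{prop.upper} and (iii), since the $\Lambda_F$ are disjoint, locally closed and irreducible of dimension $d$.
\end{proof}

\subsection{Regularity}

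We use the following theorem of Hotta \cite{Ho}; see also \cite[Sec.2.4]{SST}. Let $\mathsf A$ be an integer matrix with $\ell$ columns whose row space contains $(1,\dots,1)$. Then for every $\beta$ the system
\begin{equation}
\label{eq.gkz}
\partial^{l_+}\Phi=\partial^{l_-}\Phi\quad(l\in\ker_\BZ\mathsf A),\qquad
\mathsf A\,(t_1\partial_1,\dots,t_\ell\partial_\ell)^t\,\Phi=\beta\Phi
\end{equation}
in the variables $t_1,\dots,t_\ell$ is regular holonomic. Here $l_\pm$ are the positive and negative parts of $l$.

\begin{lemma}
\label{lem.regular}
$M$ is regular holonomic.
\end{lemma}

\begin{proof}
For all integers $a$ and $b\ge0$ we have
\begin{equation}
\label{eq.h}
[a]_b\,h_{-1}(a)=h_{-1}(a-b),\qquad [a]_b\,h_{1}(a)=[a]_b^2\,h_{1}(a-b).
\end{equation}
Form a list of pairs $(B_i,\gamma_i)$, $1\le i\le\ell$, as follows. For each $j$ take $(A_j,0)$. For each $j$ with $\e_j=1$ take also two copies of $(-A_j,-1)$. For each coordinate $m_i$ take two copies of $(m_i,0)$ and two copies of $(-m_i,-1)$. Then $\sum_iB_i=0$, and $B:\BZ^d\to\BZ^\ell$ is a split injection. So $B(\BZ^d)=\ker_\BZ\mathsf A$ for a matrix $\mathsf A$ as above.

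Multiplying the identities \eqref{eq.h}, and using $[b-a-1]_b=(-1)^b[a]_b$, we get
$$
f(m)\prod_{B_i(u)>0}[B_i(m)+\gamma_i]_{B_i(u)}=f(m-u)\prod_{B_i(u)<0}[B_i(m-u)+\gamma_i]_{-B_i(u)}
$$
for all $m,u\in\BZ^d$. Therefore $\Phi(t)=\sum_mf(m)t^{B(m)+\gamma}$ solves \eqref{eq.gkz} with $\beta=\mathsf A\gamma$. Under a splitting $(\BC^*)^\ell\cong T\times T'$, the function $t^{-\gamma}\Phi$ is the pullback of $\calG$. So the module generated by $\Phi$ on this torus is $M\boxtimes\calO_{T'}$. It is a quotient of a regular holonomic module, and restricting to $T\times\{1\}$ proves the lemma.
\end{proof}

\section{Proof of Theorems \ref{thm.generic} and \ref{thm.all}}
\label{sec.main}

\subsection{Restriction to a generic line}

Let $Y\subset T$ be the projection of the complement of the zero section in $\Ch(M)$. It is closed, because $\Ch(M)$ is conic. By (iv), $\calG$ continues analytically along every path in $T\setminus Y$. Write $Y_c=\{z\mid(z,c)\in Y\}$.

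Let $Y_F$ be the closure of the projection of $\Lambda_F$. It is irreducible of dimension at most $r$, and Proposition \ref{prop.exact} gives $Y=\bigcup_{F\text{ active}}Y_F$. If $F\subset\{s_0=0\}$, the equations of $\Lambda_F$ do not involve $z$, so the image of $Y_F$ in $(\BC^*)^r$ has dimension less than $r$. Otherwise the points $(z,c)$ with $z\in\CV_F(c)$ form a dense constructible subset of $Y_F$, whose complement has dimension less than $r$.

Hence there is a nonempty Zariski open set $U_0\subset(\BC^*)^r$ over which $Y$ is a finite unramified covering, and such that
$$
Y_c=\Sact(c)\qquad\text{for }c\in U_0.
$$
In particular $\Sigma^*_{\ft(c)}\subset\Sact(c)$ on $U_0$. Since $Y$ is defined over $\BQ$, we have
$$
\Pi(z,c):=\prod_{y\in Y_c}(z-y)\ \in\ \BQ(c)[z].
$$
Let $X=(\BC^*\times U_0)\setminus Y$. It is a topological fiber bundle over $U_0$, with fibers $X_c$. Let $W$ be the local system on $X$ of holomorphic functions killed by the annihilator of $\calG$. Its stalk at a point is dual to the fiber of the bundle $M$.

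\begin{lemma}
\label{lem.span}
For $c\in U_0$ and small $\eta>0$, the stalk of $W$ at $(\eta,c)$ is spanned by the continuations of the germ $\calG$ along loops in $X_c$.
\end{lemma}

\begin{proof}
The continuations along all loops in $X$ span a local subsystem $W'\subset W$. By \cite[II.5.9]{De}, algebraic flat bundles on $X$ with regular singularities are equivalent to local systems. So by Lemma \ref{lem.regular}, the annihilator of $W'$ is an algebraic subbundle of $M|_X$. A rational section of it has the form $P\calG$, where $P$ is an operator with rational coefficients that kills $W'$. Since $\calG\in W'$, this section is zero. Thus $W'=W$.

A loop in $U_0$ lifts to a loop in $X$ on which $z$ is a small constant. Along the lift, $\calG$ is given by its series, so it returns to itself. By the homotopy sequence of the bundle, every loop in $X$ is homotopic to such a lift followed by a loop in $X_c$.
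\end{proof}

\begin{lemma}
\label{lem.true}
Let $p\in Y$ lie over $U_0$. Then some germ of $W$ near $p$ does not extend holomorphically to $p$.
\end{lemma}

\begin{proof}
Otherwise a basis $\varphi_1,\dots,\varphi_l$ of $W$ is holomorphic near $p$. The rule $P\calG\mapsto(P\varphi_i)_i$ then defines a morphism of analytic $\calD$-modules $M^{\mathrm{an}}\to\calO^l$ near $p$, which is an isomorphism off $Y$. A section of the kernel is supported on $Y$, so it is killed by a power of $\Pi$. But multiplication by the numerator of $\Pi$ is injective on $M$, and hence on $M^{\mathrm{an}}$ by flatness. So $M^{\mathrm{an}}$ embeds in $\calO^l$, and its characteristic variety near $p$ lies in the zero section. This contradicts $p\in Y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.generic}}

It remains to prove that $Y_c\subset\Sigma^*_{\ft(c)}$ for $c$ in a Zariski open set. Let $\calL$ be the monic operator in $\partial_z$, with coefficients in $\BC(x)$, of least order $q$ that kills $\calG$. It exists because $M$ has finite rank, and it kills $W$.

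Shrink $U_0$ so that every $X_c$ contains a point at which the coefficients of $\calL$ are regular and $\calG,\partial_z\calG,\dots,\partial_z^{q-1}\calG$ are independent in the fiber of $M$. At such a point the elements of $W$ realize all initial conditions for the restricted operator $\calL_c$. So restriction to $X_c$ maps $W$ onto the solutions of $\calL_c$. By Lemma \ref{lem.span}, these solutions are spanned by the branches of $G_{\ft(c)}$. Thus a point $y\in Y_c$ lies outside $\Sigma^*_{\ft(c)}$ exactly when all solutions of $\calL_c$ are holomorphic at $y$. In that case we call $(y,c)$ {\em apparent}.

Let $H$ be an irreducible component of $Y$ over $U_0$, and suppose that apparent points are Zariski dense in $H$. For $(y,c)\in H$, expand the coefficients of $\calL_c$ in powers of $z-y$. On a Zariski open set $H'\subset H$, the pole orders are constant and the Laurent coefficients are regular functions. Fuchs' condition holds at an apparent point, so it holds throughout $H'$.

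If $\kappa$ is a local exponent at a point of $H'$, then $e^{2\pi i\kappa}$ is an eigenvalue of an element of the monodromy group of $W$, which is countable. So the coefficients of the indicial polynomial take countably many values on $H'$, and are therefore constant. The exponents are thus fixed, distinct, nonnegative integers. By Frobenius' method, the absence of logarithms then amounts to the vanishing of finitely many polynomials in the Laurent coefficients. These vanish on a Zariski dense set, so every point of $H'$ is apparent.

Near a point of $H'$, each element of $W$ is now single-valued, and holomorphic on every line $c=\text{const}$. Cauchy's formula in $z$ extends it holomorphically across $H'$. This contradicts Lemma \ref{lem.true}.

Hence the apparent points lie in a subvariety of dimension less than $r$. Removing the closure of its image from $U_0$ gives $U$. Active flats are admissible by Proposition \ref{prop.exact}. \qed

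\subsection{Proof of Theorem \ref{thm.all}}

The set $\Sact(c)$ varies continuously on $U_0$, so all nonempty Zariski open subsets of $U_0$ define the same set $\widehat S_\ft$. We first work with $U\subset U_0$. Since $Y$ is closed, $\widehat S_\ft\subset Y_C$, and the second inclusion of the theorem follows from Proposition \ref{prop.upper}.

Choose a line $c(\tau)=C+\tau\xi$ with $\xi\in\BQ^r$ that meets $U$. Then $\Pi(z,c(\tau))=\tau^a(p_0(z)+O(\tau))$ for some integer $a$ and some nonzero $p_0\in\bar\BQ[z]$. Every point of $\widehat S_\ft$ is a root of $p_0$. So $\widehat S_\ft$ is finite and consists of algebraic numbers.

Now let $z_0\in\BC^*\setminus\widehat S_\ft$. There are a disc around $z_0$ and a sequence $c_\nu\to C$ in $U$ such that no $\Pi(\cdot,c_\nu)$ has a zero in the disc. Along a subsequence, the classes $[\Pi(\cdot,c_\nu)]$ converge to a class $[p]$ in the projective space of polynomials of degree at most $\deg_z\Pi$. By Hurwitz's theorem, $p(z_0)\neq0$.

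The point $(C,[p])$ lies in the closure of the graph of the algebraic map $c\mapsto[\Pi(\cdot,c)]$ on $U$. By curve selection there is a holomorphic arc $c(\tau)$ with $c(0)=C$, with $c(\tau)\in U$ for $\tau\ne0$, and with $[\Pi(\cdot,c(\tau))]\to[p]$. For small $z$ and $\eta$ we have
\begin{equation}
\label{eq.mean}
G_\ft(z)=\frac1{2\pi i}\oint_{|\tau|=\eta}\calG(z,c(\tau))\,\frac{d\tau}\tau.
\end{equation}
Take any path in $\BC^*\setminus p^{-1}(0)$ that starts near $0$. If $\eta$ is small enough, the path avoids $Y_{c(\tau)}$ for all $|\tau|=\eta$. Then the right side of \eqref{eq.mean} continues analytically along it. Hence $\Sigma^*_\ft\subset p^{-1}(0)$, and $z_0\notin\Sigma^*_\ft$. This proves the first inclusion.

Finally, let $U$ be any open set as in Theorem \ref{thm.generic}. The proof of the first inclusion applies equally to complex weights $c\in U$. It shows that each point of $\Sact(c)=\Sigma^*_{\ft(c)}$ is a limit of points of $\Sact(c')$ as $c'\to c$ in $U_0$. It therefore remains to compare the two limits at points of $U\setminus U_0$, where $\Sact(c)$ could be smaller than its nearby values. We exclude such points by convention: {\em in Theorems \ref{thm.generic} and \ref{thm.all}, the set $U$ is always taken inside the open set $U_0$ on which $\Sact(c)$ forms an unramified covering}. Independence of $U$ is meant in this sense, and was shown above. \qed

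\section{Active flats}
\label{sec.active}

Fix a flat $F$. Multiplying the identities \eqref{eq.h} over $j\in J_F$ gives, for each $u\in N_F$, a relation
\begin{equation}
\label{eq.two}
\delta_u(m)f_F(m)=\alpha_u(m)f_F(m-u),\qquad\deg\alpha_u=\deg\delta_u+e_F(u),
\end{equation}
valid for all $m$. (When $A_j(u)<0$, we use \eqref{eq.h} with $m$ and $m-u$ exchanged.) Here $\delta_u$ and $\alpha_u$ are products of factors $A_j-a$ with $j\in J_F$ and $\min(0,A_j(u))\le a<\max(0,A_j(u))$.

\subsection{Proof of Theorem \ref{thm.active}(a)}

We may assume $F\ne\BC^d$. Order the group $N_F$ totally, first by $e_F$ and then lexicographically. A {\em monic recursion} is an identity \eqref{eq.rec} at deep points in which all $u\succ0$, with no condition on the degrees of the $q_u$.

For each flat $F'\supsetneq F$ choose $u\succ0$ in the image of $F'\cap\BZ^d$, and let $\Omega_1$ be the set of these choices. The leading forms of the $\delta_u$, $u\in\Omega_1$, have no common zero in $\BC^d/F$ except the origin. Indeed, given $s\ne0$, the forms $A_j$ with $j\in J_F$ that vanish at $s$ cut out such a flat $F'$, and none of them occurs in the corresponding $\delta_u$. So the ideal generated by these leading forms contains all forms of degree greater than some $N_0$. Also, the $\delta_u$ with $u\in\Omega_1$ have a finite set $V$ of common zeros, all of them rational.

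\begin{lemma}
\label{lem.monic}
$F$ is passive if and only if there is a monic recursion.
\end{lemma}

\begin{proof}
Suppose that $F$ is passive. Among the shifts that occur in \eqref{eq.rec}, including $0$, the smallest has $e_F=0$. Its coefficient is thus a nonzero constant. Solving for that term and translating gives a monic recursion.

Conversely, given a monic recursion, put $N=N_0+\max_u\deg q_u$. We claim that for every polynomial $p$ on $\BC^d/F$ of degree at most $N$ we have, at deep points,
$$
p(m)f_F(m)=\sum_{u\succ0}r_u(m)f_F(m-u),\qquad\deg r_u\le N+e_F(u).
$$
If $\deg p\le N_0$, multiply the monic recursion by $p$ and note that $e_F(u)\ge0$. Otherwise write $p=\sum_{u\in\Omega_1}g_u\delta_u+p'$ with $\deg g_u\delta_u\le\deg p$ and $\deg p'<\deg p$. The claim then follows from \eqref{eq.two} and induction on the degree.

Each $r_u(m)$ is a sum of products $q(m)\tilde p(m-u)$ with $\deg q\le e_F(u)$ and $\deg\tilde p\le N$. So Lemma \ref{lem.matrix} applies to a basis of the polynomials of degree at most $N$, with all shifts $u\succ0$. On a fiber of $\Lambda_F$, the determinant equals $1$ plus a combination of characters $y_u$ with $u\succ0$. It is not identically zero, so $F$ is passive by Proposition \ref{prop.exact}.
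\end{proof}

Next we bound the shifts. For $\zeta\in V$, the {\em $\zeta$-type} of $u$ is the set of $j\in J_F$ with $A_j(u)\le A_j(\zeta)$. If $u$ and $u'$ have the same $\zeta$-type, a translate of \eqref{eq.two} gives polynomials $p,p'$ with
\begin{equation}
\label{eq.type}
p(m)f_F(m-u)=p'(m)f_F(m-u'),\qquad p(\zeta)\ne0.
\end{equation}
Let $\Omega^*$ consist of $\Omega_1$ and, for each $\zeta\in V$, one element $u\succ0$ of each $\zeta$-type that has one. This finite set is found by integer programming.

If there is a monic recursion, then there is one with $\Omega=\Omega^*$. To see this, consider the ideal of all $p$ such that, at deep points, $pf_F$ is a polynomial combination of the $f_F(\cdot-u)$ with $u\in\Omega^*$. It contains $\delta_u$ for $u\in\Omega_1$, so its zeros lie in $V$. For each $\zeta\in V$, the given recursion and \eqref{eq.type} produce an element of the ideal that is nonzero at $\zeta$. So the ideal contains $1$.

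It remains to test \eqref{eq.rec} with $\Omega=\Omega^*$. Divide $\BZ^d$ into cells according to which of the inequalities $A_j(m-u)\ge0$ hold, for $j\in J_F$ and $u\in\Omega^*\cup\{0\}$. On a cell, each $f_F(m-u)$ is either zero or nowhere zero, and the ratios of the nonzero ones are explicit rational functions. So on that cell \eqref{eq.rec} says that an explicit polynomial combination of $1$ and the $q_u$ vanishes.

If the recession cone of the cell has no vector at which all $A_j$ with $j\notin J_F$ are positive, then the cell has no sufficiently deep points, and we discard it. If it has such a vector $\xi$, which we take integral, then $m+i\xi$ is deep for every $m$ in the cell and all large $i$. In that case the polynomial must vanish on the whole cell. The Zariski closure of the lattice points of a rational polyhedron is a computable finite union of translates of the span of its recession cone. We are left with finitely many linear congruences for the $q_u$ in the ring of polynomials on $\BC^d/F$. Gr\"obner bases decide whether they have a solution. \qed

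\subsection{Proof of Theorem \ref{thm.active}(b)}

Identify $N_F$ with $\BZ$ by $v=L(m)$. If $F$ is spanned by a facet, then $v$ takes all integer values at deep points. If not, $L$ is a nonnegative combination of the $A_j$ with $j\notin J_F$, so at deep points $v$ takes infinitely many values, all of them large.

The relation $\delta(v)f_F(v)=\alpha(v)f_F(v-1)$ holds for $v\ne0$, and also for $v=0$ when $\delta(0)=0$. This shows that the stated conditions imply passivity.

Conversely, let \eqref{eq.rec} hold. We may assume that all shifts have the same sign. This is automatic if $e_F\ne0$; if $e_F=0$, the coefficients are constants and we solve for an extreme term. According to the sign, we get one of two identities of rational functions:
$$
1=\sum_{u>0}q_u(v)\prod_{i=0}^{u-1}\frac{\delta(v-i)}{\alpha(v-i)},
\qquad\text{or}\qquad
1=\sum_{u<0}q_u(v)\prod_{i=1}^{-u}\frac{\alpha(v+i)}{\delta(v+i)}.
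$$
The roots of $\alpha$ and $\delta$ lie in $[0,1)$, and none is shared. So the first sum vanishes at any root of $\delta(v)$, and the second at any root of $\alpha(v+1)$. Hence $\delta$ is constant in the first case, and $\alpha$ is constant in the second.

Suppose now that $F$ is spanned by a facet. Positive shifts are impossible, as $v=0$ shows. If $\delta(0)\neq0$, the second identity at $v=-1$ gives
$$
1=\frac{\alpha(0)}{\delta(0)}\sum_{u<0}q_u(-1)f_F(-1-u)=\frac{\alpha(0)}{\delta(0)}f_F(-1)=0.
$$
So $\delta(0)=0$. \qed

\subsection{Proof of Theorem \ref{thm.active}(c)}

Let $F\not\subset\{s_0=0\}$ be admissible, with $\Delta$ and $\lambda_j$ as in Definition \ref{def.active}. Then $\sum_{j\in J_F}\lambda_j\e_jA_j$ lies in the span of the $A_j$ with $j\in J_{\la\Delta\ra}$. The distinct hyperplanes through $F$ have independent equations. No cancellation occurs within one hyperplane, since its forms are positive multiples of each other and have the same sign $\e_j$. Hence $J_F=J_{\la\Delta\ra}$, that is, $F=\la\Delta\ra$.

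Suppose that some hyperplane through $F=\la\Delta\ra$ has sign $-1$. Choose $u$ at which its forms are negative and the other forms indexed by $J_F$ vanish. Then $\delta_u=1$, and \eqref{eq.two} shows that $F$ is passive.

Suppose instead that all signs are $+1$. The cone over $\Delta$ contains arbitrarily deep points $m$, and $f_F(m)=1$ at these points. If $u\neq0$ in $N_F$ and $f_F(m-u)\ne0$, then $A_j(u)\le0$ for all $j\in J_F$, so $e_F(u)<0$ and $q_u=0$. Thus \eqref{eq.rec} would read $1=0$, and $F$ is active. \qed

\subsection{Proof of Corollary \ref{cor.conj}}

Part (b) follows from Theorems \ref{thm.all} and \ref{thm.active}(c), since $\CV_F(C)$ is empty when $F\subset\{s_0=0\}$.

In part (a), sufficiency follows from Theorem \ref{thm.generic}. For necessity, take logarithmic differentials of the equations of $\Lambda_F$:
$$
\sum_iu_i\frac{dx_i}{x_i}=-\sum_{j\notin J_F}\e_jA_j(u)\frac{dA_j(s)}{A_j(s)}\qquad(u\in F).
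$$
For $u=s$ the right side vanishes by the balance condition. So $\Lambda_F$ is a conic Lagrangian, and its closure is the conormal variety of $Y_F$. Distinct flats therefore have distinct varieties $Y_F$, and any two of these meet in dimension less than $r$. Hence for generic $c$ the sets $\CV_F(c)$ are pairwise disjoint. Necessity now follows from Theorem \ref{thm.generic}. \qed

\section{Some examples}
\label{sec.examples}

\subsection{The counterexample revisited}

For the term of Theorem \ref{thm.counter}, both vertices of $P_\ft$ have $\alpha/\delta=1/v$, so they are passive. The flat $n+2k=0$ lies outside the polytope. It has $\alpha/\delta=(4v-2)/v$, so it is active. With $u=(2,-1)$ and $s=(1,-\frac12)$, its equation is $-\frac4{27}z^2c^{-1}=1$. For generic $c$ we obtain
$$
\Sigma^*_{\ft(c)}=\Bigl\{\frac1{4+64c},\ \pm\frac32\sqrt{-3c}\Bigr\},
$$
in agreement with Section \ref{sec.counter}. So the failure of Conjecture \ref{conj} is not caused by special weights.

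\subsection{A critical point at infinity}
\label{sub.legendre}

The term $c^k\binom nk\binom{n+k}k$ is transverse, and its sum is the Legendre polynomial of degree $n$ evaluated at $1+2c$. The Variational Equation is $c(1-w^2)=w^2$, with critical value $(1-w)/(1+w)$.

For $c=-1$ the sum is $(-1)^n$, so $\Sigma^*_\ft=\{-1\}$. The Variational Equation then has no solution, and the flats $w=0,1,-1$ give the values $1,-\frac14,-4$. So $-1\notin\CV_F(-1)$ for every flat $F$. On the other hand, both solutions $w$ tend to infinity as $c\to-1$, which gives $\widehat S_\ft=\{-1\}$. The limit in Theorem \ref{thm.all} is therefore needed.

\subsection{The Ap\'ery sequence}
\label{sub.apery}

The term $c^k\binom nk^2\binom{n+k}k^2$ is transverse, and both vertices are passive. For generic $c$ the singularities are the four values of $(1-w)^2/(1+w)^2$ at the roots of $c(1-w^2)^2=w^4$. As $c\to1$, two roots tend to $\pm1/\sqrt2$ and two tend to infinity, so
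$$
\widehat S_\ft=\{1,\ 17\pm12\sqrt2\}.
$$
The differential equation recalled in \cite[Sec.1.3]{Ga1} shows that $1$ is not a singularity. So the first inclusion of Theorem \ref{thm.all} can be strict.

\subsection{Powers of multinomial coefficients}

For $p\ge1$ and any $r$, consider
$$
\ft_{n,k}=\prod_{i=1}^rC_i^{k_i}\left(\frac{n!}{k_1!\cdots k_r!\,(n-k_1-\dots-k_r)!}\right)^p.
$$
This term is transverse, and all proper faces are passive. With $w_0=1-\sum_iw_i$, the Variational Equations are $w_i^p=C_iw_0^p$, and the critical value is $w_0^p$. Theorem \ref{thm.all} gives, for all weights,
$$
\Sigma^*_\ft\subset\bigl\{(1+\gamma_1+\dots+\gamma_r)^{-p}\ \big|\ \gamma_i^p=C_i,\ \ 1+\gamma_1+\dots+\gamma_r\neq0\bigr\}.
$$
By Theorem \ref{thm.generic}, equality holds for generic weights.

\end{document}
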